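\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\ZFC}{{\rm ZFC}}
\newcommand{\GCH}{{\rm GCH}}
\newcommand{\NS}{{\rm NS}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\forces}{\Vdash}
\newcommand{\restrict}{\upharpoonright}
\newcommand{\seq}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\acc}{acc}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\ran}{ran}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}
\newtheorem{remark}{Remark}


\begin{document}

\title[Indecomposable ultrafilters and Mahlo cardinals]{The least $\omega$-Mahlo cardinal can carry an indecomposable ultrafilter}
\author{Claude}
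\date{Autonomous unpublished manuscript}

\begin{abstract}
A uniform ultrafilter on $\kappa$ is \emph{indecomposable} if every partition of $\kappa$ into fewer than $\kappa$ pieces has countably many pieces whose union is in the ultrafilter. It has been known since the 1970s that an inaccessible cardinal carrying such an ultrafilter is $\omega$-Mahlo. We prove that this bound is optimal: relative to a measurable cardinal, the least $\omega$-Mahlo cardinal can carry an indecomposable ultrafilter. We also determine all possible orders of Mahloness of such a cardinal $\kappa$. They are $\kappa^+$ and the ordinals below $\kappa^+$ of cofinality $\omega$. The same forcing shows that the bound of Lambie-Hanson and Rinot for inaccessible cardinals with small $C$-sequence number is optimal. Relative to a supercompact cardinal, it makes the least $\omega_1$-strongly compact cardinal equal to the first $\delta$-Mahlo cardinal above the least measurable cardinal $\delta$.
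\end{abstract}

\maketitle

\section{Introduction}

For infinite cardinals $\theta<\kappa$, an ultrafilter $U$ on a set $Z$ is \emph{$(\theta,\kappa)$-indecomposable} if every function from $Z$ into a cardinal below $\kappa$ takes at most $\theta$ values on some member of $U$.\footnote{Some authors call this $(\theta^+,\kappa)$-indecomposability. Throughout, ``inaccessible'' means strongly inaccessible.} A uniform $(\omega,\kappa)$-indecomposable ultrafilter on $\kappa$ is simply called \emph{indecomposable}. If we ask for one value instead of countably many, we get the definition of a measurable cardinal. The basic problem about this notion, which is due to Keisler, is how much of the size of a measurable cardinal survives the weakening.

Early work of Chudnovsky and Chudnovsky \cite{CC}, Prikry \cite{Prikry} and Silver \cite{Silver} showed that an inaccessible cardinal with an indecomposable ultrafilter is $\omega$-Mahlo. Silver asked whether the conclusion can be raised to measurability. It can be above a strongly compact cardinal, by a theorem of Goldberg \cite{Goldberg}, and under the Proper Forcing Axiom, by a theorem of Lambie-Hanson, Rinot and Zhang \cite{LHRZ}. In general it cannot: Sheard \cite{Sheard} built a model in which an inaccessible cardinal carries an indecomposable ultrafilter and is not weakly compact. More recently it was shown in \cite{LHRZ} that such an ultrafilter can coexist with an indexed square sequence. Rinot, You and Yuan \cite{RYY} answered a question of Ketonen by obtaining one on a weakly compact cardinal which is not measurable.

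These constructions draw the ultrafilter from outer models in which $\kappa$ is measurable. Great Mahloness passes to inner models, so in each of them $\kappa$ is greatly Mahlo. This leaves the whole Mahlo hierarchy between the theorem and the counterexamples. As far as we know, it has remained open whether the classical bound can be raised at all, even from $\omega$ to $\omega+1$. We show that it cannot.

\begin{theorem}\label{thm_least}
Suppose $\GCH$ holds and $\kappa$ is measurable. Then there is a cofinality-preserving forcing extension in which $\kappa$ is the least $\omega$-Mahlo cardinal and carries an indecomposable ultrafilter.
\end{theorem}

The conclusion is equiconsistent with a measurable cardinal, by a theorem of Donder recalled in Section \ref{sec_ultrafilters}.

The same gap occurs for the $C$-sequence number $\chi(\kappa)$ of Lambie-Hanson and Rinot (see Definition \ref{def_chi}). They proved that an inaccessible $\kappa$ is $\omega$-Mahlo if $\chi(\kappa)<\kappa$, and is greatly Mahlo if $\chi(\kappa)\leq 1$ \cite[Lemma 2.12]{LHR}. We close both gaps by finding exactly which orders of Mahloness can occur. Let $o(\kappa)\leq\kappa^+$ denote the order of Mahloness of $\kappa$, as in Definition \ref{def_order}. The restrictions provable in $\ZFC$ come from extending the classical arguments.

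\begin{theorem}\label{thm_zfc}
Suppose $\kappa$ is inaccessible and not greatly Mahlo, and $\theta<\kappa$ is an infinite cardinal. If $\kappa$ carries a uniform $(\theta,\kappa)$-indecomposable ultrafilter, or if merely $\chi(\kappa)\leq\theta$, then $o(\kappa)$ is a limit ordinal and $\omega\leq\cf(o(\kappa))\leq\theta$.
\end{theorem}

Our main theorem says that there are no further restrictions. Theorem \ref{thm_least} is the case $\nu=\omega$.

\begin{theorem}\label{thm_main}
Suppose $\GCH$ holds, $\kappa$ is measurable and $\nu<\kappa^+$ is an ordinal of infinite cofinality $\theta<\kappa$. There is a forcing extension preserving cofinalities and $\GCH$ in which the following hold.
\begin{enumerate}
\item $\kappa$ is inaccessible and $o(\kappa)=\nu$. If $\nu<\kappa$, then $\kappa$ is the least $\nu$-Mahlo cardinal above $\nu$.
\item $\kappa$ carries a uniform $(\theta,\kappa)$-indecomposable ultrafilter.
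\item $\chi(\kappa)=\theta$.
\item If in the ground model $\kappa$ is supercompact and there is no inaccessible cardinal above $\kappa$, then every $\kappa$-complete filter on any set extends to a $(\theta,\kappa)$-indecomposable ultrafilter.
\end{enumerate}
If $\theta$ is measurable, the ultrafilters in \textup{(2)} and \textup{(4)} can be taken to be $\theta$-complete.
\end{theorem}

Clause (4) applies to the \emph{$\omega_1$-strongly compact} cardinals of Bagaria and Magidor \cite{BM}. These are the uncountable $\kappa$ such that every $\kappa$-complete filter extends to a countably complete ultrafilter. The least such cardinal can be singular \cite{BM}; see \cite{Gitik,RYY} for other models in which it is not strongly compact. We determine how small it can be when it is inaccessible and is not the least measurable cardinal.

\begin{theorem}\label{thm_sc}
Let $\delta$ be the least measurable cardinal.
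\begin{enumerate}
\item If the least $\omega_1$-strongly compact cardinal is inaccessible, then it is $\delta$-Mahlo.
\item Suppose $\GCH$ holds, $\kappa$ is supercompact and there is no inaccessible cardinal above $\kappa$. Then in some forcing extension $\delta$ is still the least measurable cardinal, and $\kappa$ is both the least $\omega_1$-strongly compact cardinal and the least $\delta$-Mahlo cardinal above $\delta$.
\end{enumerate}
\end{theorem}

The proof of Theorem \ref{thm_main} rests on an idea of Cody and Sakai \cite{CS}. Extending an argument of Mekler and Shelah \cite{MS}, they forced the weakly compact reflection principle at the least $\omega$-weakly compact cardinal. At each stage of their iteration a lottery selects some $m<\omega$, and a product then destroys \emph{all} levels of the hierarchy from $m$ on. To lift an embedding, they select $m+1$ in the domain and $m$ in the target. The additional coordinate lowers the order of the critical point in the target, which allows a master condition on the remaining coordinates.

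Here is how we use this when $\nu=\omega$. Let $\R_m$ be the product, over $i\geq m$, of the posets which add a club in $\kappa$ avoiding the $i$-Mahlo cardinals. After a preparation like that of \cite{CS}, forcing with $\R_m$ produces a $\kappa$-complete ultrafilter $U_m$ on the subsets of $\kappa$ which lie in the smaller extension by $\R_{m+1}$. Our final model is the extension by the product taken modulo finite. It lies inside all of these extensions, so each $U_m$ measures its sets. None of the $U_m$ belongs to it, but their limit along an ultrafilter on $\omega$ does, and this limit is indecomposable.

Taking limits of generic ultrafilters is an established method. It goes back to Sheard \cite{Sheard} and to Ben-David and Magidor \cite{BDM}, and it is developed in \cite{Gitik,LHRZ} and, for systems of projections, in \cite{RYY}. What is new here is the source of the $U_m$. Because of the shift from $m+1$ to $m$, the measurability of $\kappa$ never has to be restored. In the model containing $U_m$, the cardinal $\kappa$ is not even $(m+1)$-Mahlo.

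\section{Preliminaries}

\subsection{Ultrafilters}\label{sec_ultrafilters}

If $U$ is an ultrafilter on $Z$ and $f:Z\to Y$, we write $f_*U=\{A\subseteq Y: f^{-1}[A]\in U\}$. Both $(\theta,\kappa)$-indecomposability and $\theta$-completeness pass from $U$ to $f_*U$. An ultrafilter on $P_\kappa(\lambda)$ is \emph{fine} if it contains $\{x:\xi\in x\}$ for every $\xi<\lambda$. A uniform ultrafilter on a regular cardinal is \emph{weakly normal} if every function which is regressive on a member of it is bounded on a member of it.

An ultrafilter $U$ is \emph{$(\omega,\mu)$-regular} if there are $X_\xi\in U$ for $\xi<\mu$ such that each point lies in $X_\xi$ for only finitely many $\xi$. If $\theta^+<\kappa$, a $(\theta,\kappa)$-indecomposable $U$ is not $(\omega,\theta^+)$-regular. Otherwise $z\mapsto\{\xi: z\in X_\xi\}$ would take at most $\theta$ values on some $X\in U$, and $X$ would be disjoint from some $X_\xi$.

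We use two theorems about a uniform ultrafilter $U$ on a regular $\kappa$ which fails to be $(\omega,\mu)$-regular for some infinite $\mu<\kappa$. Donder \cite[Theorem 4.5]{Donder} proved that its existence yields an inner model with a measurable cardinal. Kanamori \cite{Kanamori} proved that, modulo $U$, there is a least function $h:\kappa\to\kappa$ which is bounded on no member of $U$. Then $h_*U$ is weakly normal, so we have the following.

\begin{lemma}[Kanamori, \cite{Kanamori}]\label{lem_wn}
If an inaccessible cardinal $\kappa>\theta$ carries a uniform $(\theta,\kappa)$-indecomposable ultrafilter, then it carries a weakly normal one.
\end{lemma}

\subsection{Orders of Mahloness}\label{sec_orders}

A cardinal $\alpha$ is \emph{$\xi$-Mahlo} if it is inaccessible and, for each $\zeta<\xi$, the $\zeta$-Mahlo cardinals are stationary in $\alpha$. The hierarchy is continued up to $\kappa^+$ by diagonal intersections \cite{BTW,Jech}.

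Let $\kappa$ be inaccessible. For $X\subseteq\kappa$, let $\acc(X)$ be the set of limit points of $X$ below $\kappa$, and let
\[\Tr(X)=\{\alpha<\kappa:\alpha\text{ is inaccessible and $X\cap\alpha$ is stationary in $\alpha$}\}.\]
For each nonzero limit $\eta<\kappa^+$ fix an increasing cofinal map $e_\eta:\cf(\eta)\to\eta$. Define
\begin{align*}
M_0&=\{\alpha<\kappa:\alpha\text{ is inaccessible}\},\\
M_{\eta+1}&=\Tr(M_\eta),\\
M_\eta&=\{\alpha\in M_0:\alpha\in M_{e_\eta(\xi)}\text{ for all }\xi<\min(\alpha,\cf(\eta))\}\quad\text{for limit }\eta.
\end{align*}
We write $\subseteq_\NS$ and $=_\NS$ for inclusion and equality modulo nonstationary sets. The operation $\Tr$ is monotone for $\subseteq_\NS$, and the sequence of the $M_\eta$ is $\subseteq_\NS$-decreasing. At a limit $\eta$, the set $M_\eta$ represents the infimum of the earlier sets in $P(\kappa)/\NS$. In particular, modulo $\NS$ it does not depend on the maps $e_\eta$.

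\begin{definition}\label{def_order}
The \emph{order of Mahloness} $o(\kappa)$ is the least $\eta<\kappa^+$ such that $M_\eta$ is nonstationary. If there is no such $\eta$, then $o(\kappa)=\kappa^+$ and $\kappa$ is \emph{greatly Mahlo}.
\end{definition}

For $\eta<\alpha<\kappa$ we have $\alpha\in M_\eta$ if and only if $\alpha$ is $\eta$-Mahlo. Hence for $\eta<\kappa$, the cardinal $\kappa$ is $\eta$-Mahlo if and only if $o(\kappa)\geq\eta$.

\begin{remark}\label{rem_local}
In cofinality-preserving extensions we always compute the $M_\eta$ from the maps $e_\eta$ of the ground model. By induction on $\eta$, the set $M_\eta\cap\alpha$ then depends only on $V_\alpha$, for every inaccessible $\alpha\leq\kappa$.
\end{remark}

\subsection{Iterations and elementary embeddings}

A poset is \emph{$\gamma$-strategically closed} if the player who moves at even stages, including limits, has a strategy for continuing a descending sequence of conditions through all stages below $\gamma$. The \emph{lottery sum} $\bigoplus_{m<\theta}\R_m$ is the disjoint union of the posets $\R_m$ with a new greatest element \cite{Hamkins}. A generic filter for it amounts to a choice of $m$ and a generic filter for $\R_m$. The next two lemmas collect standard facts; see \cite{Cummings}.

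\begin{lemma}\label{lem_easton}
Assume $\GCH$ and let $\kappa$ be inaccessible. Let $\P_\kappa$ be an Easton-support iteration which is nontrivial only at inaccessible stages $\alpha$, where the iterand is forced to have size at most $\alpha$ and to be $\gamma$-strategically closed for all $\gamma<\alpha$. Then $\P_\kappa$ preserves cofinalities and $\GCH$, and may be taken to be a subset of $V_\kappa$. Each tail of the iteration is forced to be $\gamma$-strategically closed for all $\gamma$ below its first nontrivial stage.
\end{lemma}

\begin{lemma}\label{lem_generic}
Let $N$ be an inner model which is closed under $\lambda$-sequences, and let $\Q\in N$ be a poset.
\begin{enumerate}
\item If $|\Q|\leq\lambda$ and $K\subseteq\Q$ is generic over $V$, then $N[K]$ is closed under $\lambda$-sequences in $V[K]$.
\item Suppose $\Q$ is $\lambda^+$-strategically closed in $N$ and $|P(\Q)\cap N|\leq\lambda^+$. Then each $q\in\Q$ belongs to a filter $K\in V$ which is generic over $N$, and $N[K]$ is closed under $\lambda$-sequences.
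\end{enumerate}
\end{lemma}

We also use Silver's criterion. If $j:V\to N$ is elementary, $G$ is $\P$-generic over $V$, $\hat G$ is $j(\P)$-generic over $N$ and $j[G]\subseteq\hat G$, then $j$ extends to an elementary embedding from $V[G]$ to $N[\hat G]$.

\section{Restrictions on the order of Mahloness}

A \emph{$C$-sequence} on $\kappa$ is a sequence $\seq{C_\beta:\beta<\kappa}$ in which $C_\beta$ is a closed subset of $\beta$ with $\sup C_\beta=\sup\beta$.

\begin{definition}[Lambie-Hanson and Rinot, \cite{LHR}]\label{def_chi}
Let $\kappa$ be regular and uncountable. If $\kappa$ is weakly compact, then $\chi(\kappa)=0$. Otherwise $\chi(\kappa)$ is the least cardinal $\chi$ such that for every $C$-sequence on $\kappa$ there are an unbounded $\Delta\subseteq\kappa$ and a map $b:\kappa\to[\kappa]^{\leq\chi}$ with
\[\Delta\cap\alpha\subseteq\bigcup_{\beta\in b(\alpha)}C_\beta\quad\text{for all }\alpha<\kappa.\]
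\end{definition}

The following lemma is a routine use of weak normality, and we claim no novelty for it.

\begin{lemma}\label{lem_chi}
If an inaccessible cardinal $\kappa>\theta$ carries a uniform $(\theta,\kappa)$-indecomposable ultrafilter $U$, then $\chi(\kappa)\leq\theta$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem_wn} we may assume that $U$ is weakly normal, so it contains the set of limit ordinals. Fix a $C$-sequence. For $\gamma<\kappa$, apply weak normality to $\beta\mapsto\min(C_\beta\setminus(\gamma+1))$. This gives $s(\gamma)<\kappa$ and $X_\gamma\in U$ such that $C_\beta$ meets the interval $(\gamma,s(\gamma))$ for all $\beta\in X_\gamma$. Let $\Delta$ be the set of closure points of $s$ of cofinality $\theta^+$.

If $\varepsilon\in\Delta$, then $\{\beta:\varepsilon\in C_\beta\}\in U$. Otherwise $\sup(C_\beta\cap\varepsilon)<\varepsilon$ for $U$-almost all $\beta$. By indecomposability these suprema are then bounded by a single $\gamma<\varepsilon$ on a member of $U$, and that member is disjoint from $X_\gamma$.

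Given $\alpha<\kappa$, the map $\beta\mapsto C_\beta\cap\alpha$ has fewer than $\kappa$ values, so it has at most $\theta$ values on some $X\in U$. Let $b(\alpha)\subseteq X$ contain one $\beta$ for each of these values. Every $\varepsilon\in\Delta\cap\alpha$ lies in $C_\beta$ for some $\beta\in X$, and hence for some $\beta\in b(\alpha)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_zfc}]
By Lemma \ref{lem_chi} we may assume $\chi(\kappa)\leq\theta$. Let $\nu=o(\kappa)<\kappa^+$. Then $\kappa$ is not weakly compact, and $\nu\geq\omega$ by \cite[Lemma 2.12]{LHR}. Let $\sigma=\cf(\nu)$, where $\sigma=1$ if $\nu$ is a successor. Suppose toward a contradiction that $\sigma=1$ or $\sigma>\theta$.

Choose an increasing sequence $\seq{\nu_i:i<\sigma}$ with $\sup_{i<\sigma}(\nu_i+1)=\nu$. The infimum of the sets $\Tr(M_{\nu_i})$ modulo $\NS$ is $M_\nu$, which is nonstationary. So there is a club $E$ of uncountable strong limit cardinals such that for each inaccessible $\beta\in E$ there is $i(\beta)<\min(\beta,\sigma)$ with $M_{\nu_{i(\beta)}}\cap\beta$ nonstationary in $\beta$. Choose a $C$-sequence as follows.
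\begin{itemize}
\item If $\beta\in E$ is inaccessible, then $C_\beta\cap M_{\nu_{i(\beta)}}=\emptyset$ and $i(\beta)<\min C_\beta$.
\item If $\beta\in E$ is singular, then $\otp(C_\beta)=\cf(\beta)<\min C_\beta$.
\item If $\beta\notin E$ is a limit ordinal, then $C_\beta\cap E=\emptyset$.
\item If $\beta$ is a successor, then $C_\beta$ is a singleton.
\end{itemize}
This choice ensures:
\begin{itemize}
\item[$(*)$] if $\gamma\in E$ is inaccessible, $\gamma<\beta$ and $C_\beta$ is unbounded in $\gamma$, then $\beta$ is an inaccessible member of $E$ and $\gamma\notin M_{\nu_{i(\beta)}}$.
\end{itemize}

Let $\Delta$ and $b$ witness $\chi(\kappa)\leq\theta$ for this sequence. We may assume that $C_\beta\cap\alpha\neq\emptyset$ for all $\beta\in b(\alpha)$. If $\cf(\alpha)>\theta$, then
\[\sup\{i(\beta):\beta\in b(\alpha)\cap E\cap M_0\}<\min(\alpha,\sigma).\]
By Fodor's lemma this supremum has a constant value $i^*<\sigma$ for all $\alpha$ in some unbounded set $A$. The set
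\[T=\Bigl(E\cap\acc(\Delta)\cap\bigcap_{i\leq i^*}M_{\nu_i}\Bigr)\setminus(\theta+1)\]
is stationary, because $T=_\NS M_{\nu_{i^*}}$. Take $\alpha\in A$ with $|T\cap\alpha|>\theta$, and take $\gamma\in(T\cap\alpha)\setminus b(\alpha)$. Since $\gamma>\theta$ is a regular limit point of $\Delta$, there is $\beta\in b(\alpha)$ such that $C_\beta$ is unbounded in $\gamma$. Then $\gamma<\beta$, so $(*)$ gives $\gamma\notin M_{\nu_{i(\beta)}}$. But $i(\beta)\leq i^*$ and $\gamma\in T$, a contradiction.
\end{proof}

\section{Forcing an indecomposable ultrafilter on a cardinal of prescribed order}

We now turn to the main theorem. An iteration of length $\kappa$ will lower the order of $\kappa$ to $\nu$, and one more step at $\kappa$ will add the ultrafilter.

\begin{proof}[Proof of Theorem \ref{thm_main}]
Fix a strictly increasing sequence $\seq{\nu_i:i<\theta}$ cofinal in $\nu$. In any extension preserving cofinalities and $\GCH$, define by recursion on $i<\theta$
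\[S_i=\bigl(M_{\nu_i}\setminus(\theta+1)\bigr)\cap\bigcap_{k<i}\bigl(S_k\cap\Tr(S_k)\bigr).\]
For Theorem \ref{thm_least} one may take $\nu_i=i$, and then $S_i$ is the set of $i$-Mahlo cardinals below $\kappa$. In general the following hold, by induction on $i$ and Section \ref{sec_orders}.
\begin{enumerate}
\item[(S1)] The $S_i$ form a decreasing sequence of sets of inaccessible cardinals above $\theta$.
\item[(S2)] If $k<i$, then $S_i\subseteq\Tr(S_k)$.
\item[(S3)] $S_i=_\NS M_{\nu_i}$. If $\nu<\alpha<\kappa$, then $\alpha\in S_i$ if and only if $\alpha$ is $\nu_i$-Mahlo.
\item[(S4)] For inaccessible $\alpha\leq\kappa$, the set $S_i\cap\alpha$ depends only on $V_\alpha$.
\end{enumerate}

For inaccessible $\alpha\in(\theta,\kappa]$ and $m<\theta$, let $\R^\alpha_m$ be the set of all sequences $p=\seq{p(i):m\leq i<\theta}$ such that $p(i)$ is a closed bounded subset of $\alpha$ disjoint from $S_i$. We put $q\leq p$ if $q(i)$ end-extends $p(i)$ for all $i$. This poset has size $\alpha$, and its $i$th coordinate adds a club in $\alpha$ disjoint from $S_i$.

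Given a descending sequence of length $\gamma<\alpha$, take the closure of the union in each coordinate. This adds at most one point to the union, and that point has cofinality at most $|\gamma|$. By (S1), the point is outside $S_i$ if $\gamma<\theta^+$, or if the point is greater than $\gamma$. So $\R^\alpha_m$ is $\theta^+$-closed. Also, for each $\gamma<\alpha$, the conditions all of whose coordinates reach above $\gamma$ form a dense open set in which descending sequences of length at most $\gamma$ have lower bounds. So $\R^\alpha_m$ is $\gamma$-strategically closed for every $\gamma<\alpha$.

Let $\P_\kappa$ be the Easton-support iteration which, at each inaccessible $\alpha\in(\theta,\kappa)$, forces with
\[\Q_\alpha=\bigoplus_{m<\theta}\R^\alpha_m\]
as computed in $V^{\P_\alpha}$, and which is trivial at all other stages. Let $G\subseteq\P_\kappa$ be generic. By Lemma \ref{lem_easton}, cofinalities and $\GCH$ are preserved. From now on $M_\eta$ and $S_i$ denote the sets computed in $V[G]$. By (S4), the sets used at stage $\alpha$ are the $S_i\cap\alpha$.

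Work in $V[G]$ and write $\R_m=\R^\kappa_m$. For a condition $p$, let $p^m=p\restrict[m,\theta)$. Let $\R_\infty$ be the set $\R_0$ with the preorder
\[q\leq^*p\iff q^m\leq p^m\text{ for some }m<\theta.\]
Identify each $p\in\R_m$ with the member of $\R_0$ obtained by giving it empty coordinates below $m$. This identification is a projection from $\R_m$ to $\R_\infty$. Indeed, suppose $p\in\R_m$ and $q\leq^*p$, and choose $k\geq m$ with $q^k\leq p^k$. Then $r=(p\restrict[m,k))\cup q^k$ satisfies $r\leq p$ and $r\leq^*q$.

So a generic filter $H_m\subseteq\R_m$ induces the generic filters $H_{m+1}=\{p^{m+1}:p\in H_m\}$ for $\R_{m+1}$ and $H_\infty=\{p:\exists q\in H_m\ q\leq^*p\}$ for $\R_\infty$, and
\[V[G][H_\infty]\subseteq V[G][H_{m+1}]\subseteq V[G][H_m].\]
For every $p\in\R_\infty$ we have
\begin{equation}\label{eq_proj}
p^m\forces_{\R_m}p\in\dot H_\infty.
\end{equation}
It follows that $\R_\infty$ adds no sequences of ordinals of length less than $\kappa$, and that it preserves every stationary set which some $\R_m$ preserves. As it has size $\kappa$, it preserves cofinalities and $\GCH$. None of these posets changes $V_\kappa$, so none of them changes the sets $M_\eta$ and $S_i$.

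The final model is $W=V[G][H]$, where $H\subseteq\R_\infty$ is generic over $V[G]$. The theorem reduces to the next two lemmas.

\begin{lemma}\label{lem_order}
In $W$ we have $\bigcap_{i<\theta}S_i=\emptyset$ and $o(\kappa)=\nu$.
\end{lemma}

Call a regular cardinal $\lambda\geq\kappa$ \emph{suitable} if, in $V$, $\kappa$ is $\lambda$-supercompact and there is no inaccessible cardinal in $(\kappa,\lambda]$. Since $\kappa$ is measurable, $\kappa$ itself is suitable.

\begin{lemma}\label{lem_ultrafilter}
Let $\lambda$ be suitable and let $D$ be a uniform ultrafilter on $\theta$. In $W$ there is a fine ultrafilter $U$ on $P_\kappa(\lambda)$ such that for every $\mu<\kappa$ and $f:P_\kappa(\lambda)\to\mu$ there is $g:\theta\to\mu$ with $f_*U=g_*D$.
\end{lemma}

Assume these lemmas for the moment. Clause (1) follows from Lemma \ref{lem_order} and (S3). The ultrafilter $U$ of Lemma \ref{lem_ultrafilter} is $(\theta,\kappa)$-indecomposable, since $\ran(g)\in f_*U$. No subsets of $\theta$ have been added, so if $\theta$ is measurable we may take $D$ to be $\theta$-complete. Then $f_*U$ is principal whenever $\mu<\theta$, so $U$ is $\theta$-complete.

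For (2), take $\lambda=\kappa$ and project $U$ by $x\mapsto\sup x$. The projection is uniform because $U$ is fine. For (3), Lemma \ref{lem_chi} gives $\chi(\kappa)\leq\theta$. Since $\kappa$ is not greatly Mahlo, $\chi(\kappa)>1$, and the $C$-sequence number is infinite whenever it exceeds $1$ \cite{LHR}. So Theorem \ref{thm_zfc} gives $\theta=\cf(\nu)\leq\chi(\kappa)$. Under the hypothesis of (4), all regular $\lambda\geq\kappa$ are suitable. Given a $\kappa$-complete filter in $W$, enumerate it as $\{A_\xi:\xi<\lambda\}$ for such a $\lambda$, and choose $h(x)\in\bigcap_{\xi\in x}A_\xi$ for $x\in P_\kappa(\lambda)$. By fineness $h_*U$ extends the filter.

Both lemmas depend on the following one, in which we use the master condition argument of Cody and Sakai.

\begin{lemma}\label{lem_lift}
Let $\lambda$ be suitable, and let $j:V\to N$ be the ultrapower by a normal fine measure on $P_\kappa(\lambda)$. Suppose $m<\theta$ and $H_m\subseteq\R_m$ is generic over $V[G]$. Then in $V[G][H_m]$ the embedding $j$ extends first to $j:V[G]\to N[\hat G]$ and then to
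\[j:V[G][H_{m+1}]\to N[\hat G][\hat H].\]
\end{lemma}

\begin{proof}
The model $N$ is closed under $\lambda$-sequences and has no inaccessible cardinals in $(\kappa,\lambda^+]$. We have $\lambda^+<j(\kappa)$, and $\GCH$ gives $|j(\kappa^+)|=\lambda^+$.

The first $\kappa$ stages of $j(\P_\kappa)$ form $\P_\kappa$. For inaccessible $\alpha<\kappa$, the embedding fixes a $\P_\alpha$-name for $S_i\cap\alpha$. By elementarity and (S4), the sets used at stage $\kappa$ in $N[G]$ are therefore the $S_i$. Since $N[G]$ and $V[G]$ have the same $V_\kappa$, the iterand at that stage is $\bigoplus_{k<\theta}\R_k$. We select the summand $\R_m$ and use $H_m$ as the generic filter.

By Lemma \ref{lem_generic}(1), $N[G][H_m]$ is closed under $\lambda$-sequences in $V[G][H_m]$. In $N[G][H_m]$ the rest of $j(\P_\kappa)$ is $\lambda^+$-strategically closed and has at most $j(\kappa^+)$ subsets. Lemma \ref{lem_generic}(2) gives a filter $K\in V[G][H_m]$ which is generic for it over $N[G][H_m]$. Let $\hat G=G*H_m*K$. Conditions in $\P_\kappa$ have bounded support, so $j[G]\subseteq\hat G$ and $j$ extends to $j:V[G]\to N[\hat G]$. The model $N[\hat G]$ is still closed under $\lambda$-sequences in $V[G][H_m]$.

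For $m\leq i<\theta$ let $C_i=\bigcup_{p\in H_m}p(i)$. The sequence of these sets is in $N[\hat G]$, and $C_i$ is a club in $\kappa$ disjoint from $j(S_i)\cap\kappa=S_i$. In particular $C_m$ shows that $\kappa\notin\Tr(j(S_m))$ in $N[\hat G]$. By (S2) and elementarity,
\[\kappa\notin j(S_i)\quad\text{whenever }m<i<\theta.\]
Since $j(\theta)=\theta$, it follows that
\[F=\seq{C_i\cup\{\kappa\}:m+1\leq i<\theta}\]
is a condition in $j(\R_{m+1})$. It extends $j(p)=p$ for every $p\in H_{m+1}$.

In $N[\hat G]$ the poset $j(\R_{m+1})$ is $\lambda^+$-strategically closed and has $j(\kappa^+)$ subsets. By Lemma \ref{lem_generic}(2) there is a filter $\hat H\in V[G][H_m]$, generic for it over $N[\hat G]$, with $F\in\hat H$. Then $j[H_{m+1}]\subseteq\hat H$, so $j$ extends as required.
\end{proof}

To compute the order of $\kappa$ we also need a preservation lemma.

\begin{lemma}\label{lem_preserve}
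In $V[G]$, if $\eta<\nu_m$ and $M_\eta$ is stationary, then $\R_m$ preserves the stationarity of $M_\eta$.
\end{lemma}

\begin{proof}
For any club $C$, the least element of $M_\eta\cap\acc(C)$ is not in $\Tr(M_\eta)$. Hence $M_\eta\setminus M_{\eta+1}$ is stationary. By (S3) we have $S_m\cup\Tr(S_m)\subseteq_\NS M_{\eta+1}$, so
\[T=M_\eta\setminus(S_m\cup\Tr(S_m))\]
is stationary.

Let $p\in\R_m$ and let $\dot C$ be a name for a club in $\kappa$. For $q\in\R_m$ and $\gamma<\kappa$ choose a condition $\Phi(q,\gamma)\leq q$ and an ordinal $\varphi(q,\gamma)>\gamma$ such that every coordinate of $\Phi(q,\gamma)$ reaches above $\gamma$ and $\Phi(q,\gamma)\forces\varphi(q,\gamma)\in\dot C$. Take $\alpha\in T$ above $\theta$ such that $V_\alpha$ contains $p$ and is closed under $\Phi$ and $\varphi$. Since $\alpha$ is inaccessible and $\alpha\notin\Tr(S_m)$, there is a club $c\subseteq\alpha$ disjoint from $S_m$.

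We build a descending sequence $\seq{p_\xi:\xi\leq\alpha}$ and a continuous increasing sequence $\seq{\gamma_\xi:\xi\leq\alpha}$. All coordinates of $p_\xi$ will be subsets of $\gamma_\xi+1$, and for $\xi<\alpha$ we will have $\gamma_\xi\in c$ and hence $p_\xi\in V_\alpha$. Start with $p_0=p$ and a large enough $\gamma_0\in c$. Let $p_{\xi+1}=\Phi(p_\xi,\gamma_\xi)$, and choose $\gamma_{\xi+1}\in c$ above $\varphi(p_\xi,\gamma_\xi)$ and above all coordinates of $p_{\xi+1}$. At a limit $\xi\leq\alpha$, let
\[p_\xi(i)=\bigcup_{\zeta<\xi}p_\zeta(i)\cup\{\gamma_\xi\}.\]
This set is closed, because the union is unbounded in $\gamma_\xi$. It avoids $S_i$, because $\gamma_\xi\in c\cup\{\alpha\}$ and $S_i\subseteq S_m$. So $p_\xi$ is a condition.

Finally $\gamma_\alpha=\alpha$, and $p_\alpha$ forces that $\dot C$ is unbounded in $\alpha$. Hence $p_\alpha\forces\alpha\in\dot C\cap M_\eta$.
\end{proof}

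\begin{proof}[Proof of Lemma \ref{lem_order}]
Let $\alpha\in S_0$. Then $\alpha$ is a nontrivial stage of the iteration. The generic filter selects some $m$ there and adds a club in $\alpha$ disjoint from $S_m$, so $\alpha\notin S_{m+1}$ by (S2). Thus $\bigcap_{i<\theta}S_i=\emptyset$. Since $M_\nu\subseteq_\NS S_i$ for all $i<\theta$, the set $M_\nu$ is nonstationary.

Next we show by induction on $\eta<\nu$ that $M_\eta$ is stationary in $V[G]$. Choose $m$ with $\eta<\nu_m$, force with $\R_m$, and let $j:V[G]\to N[\hat G]$ be given by Lemma \ref{lem_lift} with $\lambda=\kappa$. By the induction hypothesis and Lemma \ref{lem_preserve}, for every $\zeta<\eta$ the set $M_\zeta=j(M_\zeta)\cap\kappa$ is stationary in $V[G][H_m]$, and hence in $N[\hat G]$.

We claim that $\kappa\in j(M_\zeta)$ for all $\zeta\leq\eta$. For $\zeta=0$ this holds because $\kappa$ is inaccessible in $N[\hat G]$. For successor $\zeta$ it follows from the stationarity just noted. For limit $\zeta$ we have $\min(\kappa,j(\cf(\zeta)))=\cf(\zeta)$. So $\kappa\in j(M_\zeta)$ if and only if $\kappa\in j(M_{e_\zeta(\xi)})$ for all $\xi<\cf(\zeta)$, and this holds by induction on $\zeta$.

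Thus $\kappa\in j(M_\eta\cap C)$ for every club $C\in V[G]$, and $M_\eta$ is stationary in $V[G]$. By Lemma \ref{lem_preserve} it remains stationary after forcing with $\R_m$, and therefore after forcing with $\R_\infty$. So $o(\kappa)=\nu$ in $W$.
\end{proof}

\begin{remark}
The proof shows that $o(\kappa)=\nu_m$ in $V[G][H_m]$. In particular $\kappa$ is not measurable in $V[G][H_{m+1}]$, so the embedding of Lemma \ref{lem_lift} cannot be found in that model. In \cite{CS} the additional coordinate only has to be generic over a model of size $\kappa$, and it can be constructed there. Here it has to be forced. This is why we pass to $\R_\infty$, which forgets each individual coordinate.
\end{remark}

\begin{proof}[Proof of Lemma \ref{lem_ultrafilter}]
Let $Z=P_\kappa(\lambda)^{V[G]}$. This set is not changed by $\R_m$ or $\R_\infty$. For $j$ as in Lemma \ref{lem_lift}, the set
\[U_m=\{X\in P(Z)\cap V[G][H_\infty]:j[\lambda]\in j(X)\}\]
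belongs to $V[G][H_m]$ and has the following properties.
\begin{enumerate}
\item[(a)] It is an ultrafilter of the Boolean algebra $P(Z)\cap V[G][H_\infty]$.
\item[(b)] It contains $\{x\in Z:\xi\in x\}$ for each $\xi<\lambda$.
\item[(c)] If $\mu<\kappa$, every $f:Z\to\mu$ in $V[G][H_\infty]$ is constant on a member of it.
\end{enumerate}
In $V[G]$, choose for each $m<\theta$ an $\R_m$-name $\dot U_m$ which is forced to satisfy (a)--(c).

Below, $\dot X$, $\dot Y$ and $\dot X'$ range over $\R_\infty$-names for subsets of $Z$. We also regard $\R_\infty$-names as $\R_m$-names, to be evaluated by the induced filter $H_\infty$. For $p\in\R_\infty$ let
\[a(p,\dot X)=\{m<\theta:p^m\forces_{\R_m}\dot X\in\dot U_m\}.\]
In $W$ define
\[U=\{\dot X_H: a(p,\dot X)\in D\text{ for some }p\in H\}.\]

We first check that $U$ is a proper fine filter. If $q\leq^*p$, then $q^m\leq p^m$ for all large $m$, so $a(p,\dot X)\setminus a(q,\dot X)$ is bounded in $\theta$. Since $D$ is uniform, $a(p,\dot X)\in D$ implies $a(q,\dot X)\in D$. Now suppose that $a(p,\dot X)$ and $a(q,\dot Y)$ are in $D$, where $p,q\in H$, and that $\dot X_H\cap\dot Y_H\subseteq\dot X'_H$. Choose $r\in H$ below $p$ and $q$ which forces $\dot X\cap\dot Y\subseteq\dot X'$. By \eqref{eq_proj} and (a),
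\[a(r,\dot X)\cap a(r,\dot Y)\subseteq a(r,\dot X'),\]
so $\dot X'_H\in U$. In the same way, if $r\forces\dot X=\emptyset$, then $a(r,\dot X)=\emptyset$. Hence $\emptyset\notin U$. By (b), $U$ contains $\{x\in Z:\xi\in x\}$ for each $\xi<\lambda$.

Next let $\mu<\kappa$, and let $\dot f$ be an $\R_\infty$-name for a function from $Z$ to $\mu$. We claim that there are densely many $q\in\R_\infty$ for which some $g:\theta\to\mu$ satisfies
\begin{equation}\label{eq_decide}
q^m\forces_{\R_m}\dot f^{-1}[\{g(m)\}]\in\dot U_m\quad\text{for all }m<\theta.
\end{equation}
Given $p$, work in $V[G]$ and build a sequence $\seq{p_m:m\leq\theta}$ which is descending in $\R_0$, with $p_0=p$. At step $m$, use (c) to find $r\leq(p_m)^m$ in $\R_m$ and $g(m)<\mu$ such that $r$ forces $\dot f^{-1}[\{g(m)\}]\in\dot U_m$. Let $p_{m+1}=(p_m\restrict m)\cup r$. At limit steps use the $\theta^+$-closure of $\R_0$. Then $q=p_\theta$ satisfies \eqref{eq_decide} and $q\leq^*p$, which proves the claim.

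By genericity there are such $q$ and $g$ with $q\in H$. Let $f=\dot f_H$. Every $A\subseteq\mu$ in $W$ lies in $V[G]$, and \eqref{eq_decide} gives
\[g^{-1}[A]\subseteq a(q,\dot f^{-1}[A]).\]
Hence $f^{-1}[A]\in U$ for every $A\in g_*D$. Applied to characteristic functions, this shows that $U$ is an ultrafilter. For arbitrary $f$ it shows that $g_*D\subseteq f_*U$, and so these two ultrafilters are equal.
\end{proof}

With both lemmas established, Theorem \ref{thm_main} is proved.
\end{proof}

\section{The least $\omega_1$-strongly compact cardinal}

We use Usuba's version of a theorem of Ketonen \cite{Usuba}: an uncountable cardinal $\kappa$ is $\omega_1$-strongly compact if and only if every regular $\lambda\geq\kappa$ carries a uniform countably complete ultrafilter.

\begin{proof}[Proof of Theorem \ref{thm_sc}]
(1) Let $\kappa$ be the least $\omega_1$-strongly compact cardinal, and assume that it is inaccessible. Let $B$ be the set of regular cardinals below $\kappa$ which carry no uniform countably complete ultrafilter. By the minimality of $\kappa$, the set $B$ is unbounded in $\kappa$.

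Let $j:V\to N$ be the ultrapower by a uniform countably complete ultrafilter on $\kappa$, and write $\alpha^*=\sup j[\alpha]$. The critical point of $j$ is at least $\delta$, and $\kappa^*<j(\kappa)$. If $\cf(\beta)\in B$, then $\beta^*=j(\beta)$, since otherwise $j$ would induce a uniform countably complete ultrafilter on $\cf(\beta)$. If $\alpha$ is inaccessible and $c$ is club in $\alpha^*$, then
\[\bar c=\{\beta<\alpha:\beta\text{ is a nonzero limit and $c$ is unbounded in }\beta^*\}\]
is club in $\alpha$, and $\beta^*\in c$ for all $\beta\in\bar c$.

We show by induction on $\xi<\delta$ that if $\alpha\leq\kappa$ is a $\xi$-Mahlo limit point of $B$, then $\alpha^*$ is $\xi$-Mahlo in $N$. Clearly $\alpha^*$ is a strong limit cardinal in $N$. If it were singular there, some club $c\in N$ in $\alpha^*$ would have order type less than $j(\mu)$ for some $\mu\in B\cap\alpha$. Take $\beta\in\bar c$ of cofinality $\mu$. Then $c$ is unbounded in $j(\beta)$, which has cofinality $j(\mu)$ in $N$, a contradiction. So $\alpha^*$ is inaccessible in $N$. Now let $\zeta<\xi$ and let $c\in N$ be club in $\alpha^*$. There is a $\zeta$-Mahlo $\beta\in\bar c\cap\acc(B)$, and by induction $\beta^*\in c$ is $\zeta$-Mahlo in $N$.

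Suppose now that $\xi<\delta$ and $\kappa$ is $\xi$-Mahlo. Then $\kappa^*$ is $\xi$-Mahlo in $N$, and it belongs to $j(C)$ for every club $C\subseteq\kappa$. Since $j(\xi)=\xi$, the cardinal $\kappa$ is $(\xi+1)$-Mahlo. By induction it is $\delta$-Mahlo.

(2) We begin with a preparation. Force with the Easton-support iteration which adds, by initial segments, a non-reflecting stationary set $T_\alpha\subseteq\alpha\cap\cof(\omega)$ at each inaccessible $\alpha\in(\delta,\kappa)$ that is not a limit of inaccessible cardinals. The iterand at $\alpha$ has size $\alpha$ and is $\alpha$-strategically closed \cite{Cummings}. By Lemma \ref{lem_easton}, cofinalities and $\GCH$ are preserved and the $T_\alpha$ remain stationary. For regular $\lambda\geq\kappa$, the image of this iteration under the ultrapower by a normal fine measure on $P_\kappa(\lambda)$ is trivial on $[\kappa,\lambda^+]$. So Lemma \ref{lem_generic} lifts the embedding, and $\kappa$ remains supercompact.

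Over this model, form the extension $W$ of Theorem \ref{thm_main} with $\nu=\theta=\delta$. Neither forcing changes $V_{\delta+2}$, so $\delta$ is still the least measurable cardinal. In $W$, $\kappa$ is the least $\delta$-Mahlo cardinal above $\delta$ by clause (1), and it is $\omega_1$-strongly compact by clause (4).

The poset $\P_\kappa*\dot\R_0$ is countably closed, so it preserves stationary subsets of $\cof(\omega)$. Hence each $T_\alpha$ is a non-reflecting stationary set in $W$. It follows that in $W$ no such $\alpha$ carries a uniform countably complete ultrafilter. For if $k$ were the ultrapower embedding by one, then $k[T_\alpha]$ would be stationary in $\sup k[\alpha]<k(\alpha)$, and $T_\alpha$ would reflect by elementarity. These $\alpha$ are unbounded in $\kappa$, so no cardinal below $\kappa$ is $\omega_1$-strongly compact.
\end{proof}

\section{Questions}

Theorem \ref{thm_main} realizes the possible orders one at a time. We do not know whether the necessary condition in Theorem \ref{thm_zfc} can be sufficient at many levels of the hierarchy at once.

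\begin{question}
Is it consistent that there is a greatly Mahlo cardinal and that every inaccessible $\kappa$ with $\cf(o(\kappa))=\omega$ carries an indecomposable ultrafilter?
\end{question}

A measurable cardinal is needed for the ultrafilter, but Donder's theorem does not apply to the $C$-sequence number.

\begin{question}
What is the consistency strength of the statement that the least $\omega$-Mahlo cardinal has $C$-sequence number $\omega$?
\end{question}

In Lemma \ref{lem_lift} we used the absence of inaccessible cardinals in $(\kappa,\lambda]$ to make the tail of the iteration sufficiently closed.

\begin{question}
Can the conclusion of Theorem \ref{thm_sc}(2) hold when there is a measurable cardinal above $\kappa$?
\end{question}

\end{document}
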